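# Sound Certification of Multi-Qubit Gate Sets with Arbitrarily Noisy Preparation and Readout

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can all gates of a quantum register be certified in one reference frame when no part of the device is trusted? For a single $\pi/2$ pulse on a qubit, Miklin et al. recently obtained a black-box fidelity certificate that tolerates readout errors of a few percent. We prove such certificates for the Clifford group on any number of qubits and, with untrusted Clifford gates as auxiliaries, for arbitrary gates. We assume only a known dimension and time-independent operations. Preparation and measurement may be arbitrarily noisy, provided some signal survives. Two sequence lengths determine a gauge-invariant error rate $r$. If $r$ is below an absolute threshold, the mean gate infidelity is at most $2r+O(r^{3/2})$ in a single unitary or antiunitary gauge, with constants independent of the dimension. No black-box test can improve the factor two. In fixed dimension the bound becomes $r+O(r^2)$. For Clifford gates, the number of circuit executions depends neither on the number of qubits nor on the infidelity being certified.

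---

A gate certificate is *sound* if it holds for every device that could have produced the data. Soundness is hard to obtain when state-preparation and measurement (SPAM) errors exceed the gate errors. Miklin et al. [1] recently achieved it for the qubit gate $\sqrt{\mathrm X}$, by bounding one eigenvalue of the implemented channel and converting that bound into a fidelity. Their method needs a preliminary test of low SPAM error and treats one gate on one qubit. They list complete gate sets, entangling gates and crosstalk as open directions.

Two other lines of work address several qubits. Self-tests under a dimension assumption are sound for universal gate sets [2,3]. However, they bound gate and SPAM errors jointly, and the multi-qubit robustness theorem of Ref. [3] has unspecified constants and exponents. Randomized benchmarking (RB) [4] is insensitive to SPAM, but its decay rate need not equal an infidelity [5]. Its theory assumes that the gates are already close to their targets, and identifies the rate with a fidelity in a gauge that can be unphysical [6–8]. Carignan-Dugas et al. [9] obtained a unitary gauge for weakly perturbed single-qubit gates and conjectured the same in higher dimensions. Recent analyses remain perturbative [10,11] or assume noiseless single-qubit control [12].

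We therefore ask whether a whole gate set on many qubits can be certified soundly, to a precision that SPAM errors do not limit. We show that it can, and we determine the best possible constant. The circuits are of a known kind, close to those of filtered and binary RB [8,13], and the proof uses the Fourier method for approximate representations [14,7]. The new result is that a decay rate alone forces closeness to the target in a physical gauge.

We first define the task and present the certificates. The Methods contain the formal statements and the statistical analysis, and the Appendix contains the proofs. The work is entirely theoretical.

### Certification task and the decay eigenvalue

Consider $n$ qubits, and set $d=2^n$ and $D=d^2-1$. An instruction $x$ should apply a unitary $U_x$ and actually applies an unknown channel $\Lambda_x$ on $\mathbb C^d$. No tensor-product structure is assumed, so crosstalk counts as gate error. We write $\mathbb E$ for the average over a fixed distribution of instructions.

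For a channel with Kraus operators $E_i$, let $F(U,\Lambda)=d^{-2}\sum_i|\mathrm{Tr}\,U^\dagger E_i|^2$. The average gate fidelity is given by $1-F_{\rm avg}=\frac{d}{d+1}(1-F)$. As in Ref. [1], the only gauge freedom we allow is a unitary or antiunitary $W$. Here it must be common to all gates:

$$
\epsilon:=\min_W\ \mathbb E\big[1-F(WU_xW^{-1},\Lambda_x)\big]. \tag{1}
$$

Let $L_x$ and $R_x$ be the traceless $D\times D$ blocks of the Pauli transfer matrices of $\Lambda_x$ and $U_x$. Following Refs. [5–7], define

$$
T(X):=\mathbb E\big[L_xXR_x^{\mathsf T}\big],\qquad X\in\mathbb R^{D\times D}. \tag{2}
$$

The spectrum of $T$ is gauge invariant. We call its dominant eigenvalue $p$ the *decay eigenvalue* and put $r:=(1-d^{-2})(1-p)$.

## Results

Let the targets form a unitary 3-design, for example the uniformly sampled Clifford group [15]. Our main result (Theorem 1) is that $p\ge0.995$ implies

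$$
\epsilon\le\min\big\{\,7r,\quad 2r+6\epsilon^{3/2},\quad r+d\epsilon^2\,\big\}. \tag{3}
$$

Inserting the first bound into the others gives $\epsilon\le 2r+112r^{3/2}$ and $\epsilon\le r+49dr^2$. The substitution can be repeated. For two qubits and $r=10^{-3}$, it gives $\epsilon\le1.01\times10^{-3}$.

The last bound also proves, for every $n$, the lower bound on the mean gate fidelity contained in the conjecture of Ref. [9]. It does so without assuming that the gates are weakly perturbed.

### Certification from sequences with deterministic outcomes

The device prepares its initial state, executes $m+2$ random Clifford instructions and measures one qubit. The sequence is drawn so that the ideal outcome is deterministic. Let $s_m$ be the probability of the right outcome minus that of the wrong one. Under two conditions that are checked on the data, a short length $j$ and a long length $m$ give (Theorem 3)

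$$
\frac{s_m}{s_j+2^{2-j}}\le p^{\,m-j}\le\frac{s_m}{s_j-2^{2-j}}. \tag{4}
$$

No exponential decay is assumed or fitted, and the SPAM contrast $c$ cancels in the ratio. Certifying $r$ to relative accuracy $\alpha$ with confidence $1-\delta$ takes $O(\alpha^{-2}c^{-2}\log(1/\delta))$ circuits of length $O(1/r)$.

### Individual gates

To certify native gates $G_y$, such as a $\pi/2$ pulse, a T gate or an entangling gate, we insert a random number of them, with mean $\ell$, before each Clifford gate. Their mean infidelity then satisfies (Theorem 2)

$$
\epsilon_G\le\frac r\ell\,\big(1+O(\sqrt{dr})\big) \tag{5}
$$

for small $dr$, in a gauge shared with the Clifford gates. The Clifford gates are untrusted and may be noisier than the gates under test, since their contribution to $r$ is divided by $\ell$. For $\ell\ge1$, the bound $\epsilon_G=O(r)$ holds uniformly in $d$.

### Optimality

Appendix F establishes three limits that apply to every black-box protocol.

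1. The factor two in Eq. (3) cannot be lowered uniformly in $d$. There are pairs of devices with identical statistics whose infidelities are $r$ and $(1+p)r$, with $p$ arbitrarily close to one.
2. At least $\Omega(\epsilon^{-1}\log(1/\delta))$ instructions must be executed. Our protocol attains this at fixed $\alpha$ and $c$.
3. No fixed list of circuits of total length below $2^n$ is sound. Some randomization is therefore necessary for a scalable test.

### The $\pi/2$ pulse with fixed sequences

We also strengthen Ref. [1] in its own setting, with one gate and no randomization (Theorem 5). Suppose the readout flips with probability $e$. The preliminary test of Ref. [1] then rejects even a perfect gate once $e\ge1/32$, and its amplitude bound counts the factor $1-2e$ as gate error. We show that the preliminary test can be dropped, so that every $e<1/2$ is tolerated. We also replace the amplitude bound by a ratio in which that factor cancels.

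## Discussion

Sound and SPAM-robust certification extends from one pulse to complete gate sets on any number of qubits. Equation (3) also quantifies how far an RB decay can understate the physical infidelity. The discrepancy is negligible when $dr\ll1$, and it is asymptotically at most a factor of two in general.

Some restrictions remain. As in Ref. [1], leakage and drift are excluded by assumption. The threshold $p\ge0.995$ refers to a whole Clifford operation, which is demanding for large $n$. For non-Clifford targets, our estimator needs $O(d)$ times more runs and a classical simulation of the circuits. Finally, coherent errors of a repeated gate add up quadratically in $\ell$, which leaves Eq. (5) valid but conservative.

## Methods

### A. Quantum models and certification tests

**Definition.** An $n$-qubit model is a triple $(\rho,\{\Lambda_x\},\{M_0,M_1\})$ of a state, countably many channels and a binary measurement on $\mathbb C^d$. The target prepares $|0\rangle^{\otimes n}$, applies $U_x$ and measures $Z_1$.

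Except in Methods D and Appendix E, the random unitary $U_x$ is a *3-design*. This means that $\mathbb E\,(U_x\otimes\bar U_x)^{\otimes3}$ equals its Haar average.

For a sequence $w=(x_0,\dots,x_{m+1})$ of independent instructions, let $\zeta(w)$ be the ideal expectation of $Z_1$, and let $o\in\{0,1\}$ be the observed outcome. The signal is

$$
s_m:=(d+1)\,\mathbb E\big[\zeta(w)(-1)^o\big]. \tag{6}
$$

The design property gives $\mathbb E\,\zeta^2=1/(d+1)$. For Clifford targets $\zeta\in\{0,\pm1\}$, so the following protocol estimates $s_m$ without bias.

> **Protocol 1 (Counting wrong outcomes).** Input: length $m$, number of runs $N$.
> 1. In each run, draw a fresh $w$ conditioned on $\zeta(w)\neq0$ and execute it.
> 2. Count the number $N_{\rm err}$ of runs with $(-1)^o\ne\zeta(w)$.
> 3. Return $\hat s_m=1-2N_{\rm err}/N$.

If the last gate is a uniformly random Clifford gate, the conditioning affects only that gate. It is drawn uniformly among those mapping some stabilizer of the ideal state to $\pm Z_1$.

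### B. Fidelity certification from the decay eigenvalue

**Theorem 1 (Soundness).** *If $T$ has a real eigenvalue $p\ge0.995$, then Eq. (3) holds.*

*Proof sketch.* Such an eigenvalue forces the channels to be nearly unitary and its eigenvector to be a nearly orthogonal intertwiner. By the 3-design property, the intertwiner nearly preserves or reverses the operator product. Its Choi operator is therefore close to a rank-one projector. A maximum principle shows that the corresponding state is nearly invariant, and a polar decomposition turns it into a gauge. The sharp constants follow from the optimality conditions for the best gauge. Appendix B gives the complete proof. ∎

For individual gates, fix any distribution over unitaries $G_y$. An instruction is now a *block*: $k$ independently drawn gates $G_y$, followed by a uniformly random Clifford gate. The number $k\ge0$ has probability $(1-q)q^k$ and mean $\ell=q/(1-q)$. Each gate is implemented by its own unknown channel.

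The blocks form a 3-design, because multiplication by an independent unitary preserves that property. In a given gauge, let $\epsilon_C$ and $\epsilon_G$ be the mean infidelities of the Clifford gates and of the $G_y$. For $p\ge0.995$, put

$$
\bar r:=\frac{r}{1-7.5\sqrt{1-p}}\le2.13\,r. \tag{7}
$$

**Theorem 2 (Individual gates).** *Let the map $T$ of the blocks have a real eigenvalue $p\ge0.995$. Then there is a gauge in which $\epsilon_G\le\bar r\,(2+1/\sqrt{p\ell})^2$. If $dr<4/9$, then in the same gauge*

$$
\epsilon_C+p\ell\,\epsilon_G\le\frac{\bar r}{\big(1-\frac32\sqrt{dr}\big)^2}. \tag{8}
$$

The condition $dr<4/9$ is automatic for $n\le6$. See Appendix C for the proof.

### C. Eigenvalue certification from two sequence lengths

**Theorem 3.** *Let $j$ be odd and $m>j$ even. If $s_m\ge0.99^m$ and $s_j>2^{2-j}$, then $T$ has a real eigenvalue $p>0.86$ satisfying Eq. (4).*

**Theorem 4 (Completeness).** *If $\epsilon\le0.045$, then $T$ has a real eigenvalue $p>0.86$ with $r\le2\epsilon+4\epsilon^2$. Moreover, there is a number $c$, the contrast, such that $|s_k-cp^k|\le2^{2-k}$ for all $k$.*

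Both theorems are proved in Appendix D. At most one eigenvalue of $T$ has modulus above $1/\sqrt2$, so Theorems 1–4 refer to the same $p$.

As an example, suppose each $G_y$ acts ideally except with probability $e$. The blocks then have $\epsilon\le\epsilon_C+\ell e$. When this quantity is small, Eq. (8) certifies $\epsilon_G=O(e+\epsilon_C/\ell)$.

### D. Fixed sequences for the $\pi/2$ pulse

Take a single qubit channel with traceless block $L$, and let $\mathbb P[0|k]$ be the probability of outcome $0$ after $k$ applications. Define

$$
z_k:=\mathbb P[0|k]-\mathbb P[0|k+2],\qquad h_k:=z_{k+1}^2-z_kz_{k+2}.
$$

**Theorem 5.** *If $z_0,-z_2,z_4,-z_6$ are positive, then $L$ has an eigenvalue $\lambda$ with $\mathrm{Im}\,\lambda>0$. In some gauge, the fidelity with $\sqrt{\mathrm X}$ satisfies $F_{\rm avg}\ge\frac13(1+|\lambda|+\mathrm{Im}\,\lambda)$. If moreover $\mathrm{Im}\,\lambda\ge0.9$ and $1-|\lambda|<h_m/72$, then*

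$$
|\lambda|^{\,2m-50/h_m}\ge h_m/h_0. \tag{9}
$$

The proof is in Appendix E. The phase of $\lambda$ and the two extra conditions can be certified with Lemma 4 of Ref. [1], which states the following. Let $\lambda$ be nonreal and $j$ odd, and let $e_1\le\dots\le e_4<1$ be the ordered values of $1-(-1)^kz_{2jk}$ for $k=0,\dots,3$. Then

$$
|1+\lambda^{2j}|^2\le\frac{e_4+e_3-e_2-e_1}{1-e_2}
$$

whenever the right-hand side is below one. Rescaling all $z_k$ by a positive factor leaves this bound unchanged.

### E. Statistical analysis

Run Protocol 1 for the lengths $j$ and $m$, with $N\ge2t^{-2}\ln(4/\delta)$ independent runs each. By Hoeffding's inequality, both estimates are within $t$ of their means with probability at least $1-\delta$. Set

$$
p_-:=\Big(\frac{\hat s_m-t}{\hat s_j+t+2^{2-j}}\Big)^{1/(m-j)}.
$$

We accept if $\hat s_m-t\ge0.99^m$, $\hat s_j-t>2^{2-j}$ and $p_-\ge0.995$. We then report the bounds of Theorem 1 or 2 with $p_-$ in place of $p$. These bounds are monotone in $p$. By Theorem 3, every model therefore receives a false certificate with probability at most $\delta$.

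To bound the cost, consider a device as in Theorem 4 with $c>0$ and $0.999\le p<1$, and fix $\alpha\in(0,1]$. Take $t=\alpha c/100$ and the smallest odd $j$ with $2^{2-j}\le t$. Choose an even $m\ge\max\{2j,100\ln(5/c)\}$ with $\frac14\le p^m\le\frac12$. Such an $m$ exists once $1-p$ is small compared with $1/\ln(5/(\alpha c))$.

With probability at least $1-\delta$, the numerator in $p_-$ is at least $cp^m(1-0.12\alpha)$ and the denominator is at most $cp^j(1+0.08\alpha)$. Hence $(m-j)\ln(p/p_-)\le0.21\alpha$, while $(m-j)\ln(1/p)\ge\frac12\ln2$. It follows that $p_-\ge p^{1+\alpha}$, so

$$
1-p_-\le(1+\alpha)(1-p),
$$

and all three acceptance conditions hold. The number of runs is $O(\alpha^{-2}c^{-2}\log(1/\delta))$.

For non-Clifford targets, the random variable $(d+1)\zeta(w)(-1)^o$ has second moment $d+1$. A median-of-means estimator gives the same guarantees with $O(d)$ times as many runs.

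## Appendix

Appendix A fixes the notation. Appendices B and C prove Theorems 1 and 2, Appendix D proves Theorems 3 and 4, and Appendix E proves Theorem 5. Appendix F establishes the optimality claims, and Appendix G contains two auxiliary lemmata.

### A. Technical preliminaries

For square matrices, $\operatorname{tr}$ denotes the trace divided by the size. We set $\langle A,B\rangle=\operatorname{tr}A^\dagger B$ and $\|A\|^2=\langle A,A\rangle$, and call $A$ a *unit* matrix if $\|A\|=1$. The operator norm is $\|\cdot\|_\infty$ and the unnormalized Hilbert–Schmidt norm is $\|\cdot\|_2$. Scalars stand for multiples of $\mathbb 1$.

We often use the following fact. If a Hermitian map has $\|\cdot\|_2\le1$ and largest eigenvalue $\omega$, then its other eigenvalues have modulus at most $\sqrt{1-\omega^2}$.

**Transfer matrices.** Indices $P,Q,S$ run over the non-identity Pauli operators. For a channel, let $L_{PQ}=\operatorname{tr}[P\Lambda(Q)]$ and $l_P=\operatorname{tr}[P\Lambda(\mathbb 1)]$. For a unitary $V$, we write $R_V$ for its block. Expanding the Choi state $J$ in Pauli operators gives

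$$
\mathrm{Tr}J^2=\frac{1+|l|^2+D\|L\|^2}{d^2}\le1,\qquad 1-F(V,\Lambda)=\frac D{d^2}\big(1-\langle R_V,L\rangle\big). \tag{A1}
$$

The quantity $\|L\|^2$ is the unitarity [16]. The design property and irreducibility of the adjoint representation give

$$
\mathbb E\,U_xYU_x^\dagger=\operatorname{tr}Y,\qquad \mathbb E\,R_x=0,\qquad\mathbb E\,R_xXR_x^{\mathsf T}=\operatorname{tr}X. \tag{A2}
$$

The same identities hold for the inverse matrices. Lemma 8 below then yields

$$
\|T\|_2^2\le u:=\mathbb E\|L_x\|^2\le1. \tag{A3}
$$

**Gauges.** Let $\Theta$ be the diagonal sign matrix that represents transposition. Complex conjugation of the targets replaces $R_x$ by $\Theta R_x\Theta$. It conjugates $T$ by the isometry $X\mapsto X\Theta$ and changes neither $p$ nor $\epsilon$. A gauge corresponds to $O=R_W$ or $O=R_W\Theta$, and its mean infidelity is $\frac D{d^2}(1-\langle O,TO\rangle)$.

**Linearizing the fidelity.** Identify a matrix $K$ with $|K\rangle=d^{-1/2}\sum_iK|i\rangle\otimes|i\rangle$. Let $\bar{\mathcal U}_x$ be conjugation by $\bar U_x$, and define the channel $\mathcal T=\mathbb E\,\Lambda_x\otimes\bar{\mathcal U}_x$. Let $E_{x,i}$ be Kraus operators of $\Lambda_x$. For a unit matrix $K$, put

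$$
c_{x,i}=\langle K,E_{x,i}KU_x^\dagger\rangle,\qquad F_x=\sum_i|c_{x,i}|^2,\qquad\Phi(K)=\mathbb E F_x=\langle K|\mathcal T(|K\rangle\langle K|)|K\rangle .
$$

For unitary $W$, $\Phi(W)$ is the mean fidelity in the gauge $W$. Define

$$
E_x=\sum_i\bar c_{x,i}E_{x,i},\qquad H_K(Y)=\tfrac12\mathbb E\big[E_xYU_x^\dagger+E_x^\dagger YU_x\big].
$$

The map $H_K$ is Hermitian. The Cauchy–Schwarz inequality and Lemma 8 give, for unit $Y$,

$$
\|E_x\|_\infty^2\le F_x,\quad \langle K,H_KK\rangle=\Phi(K),\quad\langle Y,H_KY\rangle\le\sqrt{\Phi(K)\Phi(Y)},\quad\|H_K\|_2^2\le\Phi(K). \tag{A4}
$$

### B. Soundness of the decay eigenvalue

Throughout this appendix, $\eta:=1-p\le0.005$.

#### 1. An eigenoperator with a spectral gap

**Lemma 6.** *After possibly conjugating the targets, there is a Hermitian $A$ on $\mathbb C^d\otimes\mathbb C^d$ with $\mathcal T^\dagger(A)=pA$ whose two largest eigenvalues satisfy $a_1>a_2$ and $\eta\,a_1/(a_1-a_2)\le\bar r$.*

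*Proof.* Let $X$ be a real unit matrix with $T^{\mathsf T}X=pX$.

*Step 1: Unitary approximations.* We use the leading Kraus operator, as in Ref. [17]. Consider one channel, and let $\mu$ be the largest eigenvalue of its Choi state $J$. The corresponding Kraus operator $E=V|E|$ is a contraction with $\operatorname{tr}|E|^2=\mu$. Thus $F(V,\Lambda)\ge(\operatorname{tr}|E|)^2\ge\mu^2$.

Since $\mathrm{Tr}J^2\le\min\{\mu,\ \mu^2+(1-\mu)^2\}$, we have

$$
1-\mathrm{Tr}J^2\ge(1-\mu)\max\{1,2\mu\}\ge\tfrac23(1-\mu^2).
$$

By Eq. (A1), $1-\langle R_V,L\rangle\le\frac32(1-\|L\|^2)$. Hence $\|L-R_V\|^2\le2(1-\|L\|^2)$.

Let $R'_x$ be the block $R_V$ obtained in this way from $\Lambda_x$, and define $T'(Y)=\mathbb E\,R_x'YR_x^{\mathsf T}$. The matrices $Y_x=XR_xX^{\mathsf T}$ satisfy $\mathbb E\|Y_x\|^2=1$ by Eq. (A2), and $\mathbb E\langle Y_x,L_x\rangle=p$. The triangle and Cauchy–Schwarz inequalities give

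$$
2-2\langle X,T'X\rangle=\mathbb E\|Y_x-R_x'\|^2\le\Big(\sqrt{1+u-2p}+\sqrt{2(1-u)}\Big)^2\le6\eta .
$$

Let $\omega=1-y$ be the largest eigenvalue of the symmetric part of $T'$. Lemma 8 gives $\|T'\|_2\le1$, so $0\le y\le3\eta\le0.015$. Let $X'$ be a corresponding real unit eigenvector, with $\cos\theta:=\langle X,X'\rangle\ge0$. The other eigenvalues are at most $\sqrt{6\eta}<\frac14$. Therefore $1-3\eta\le\cos^2\theta+\frac14\sin^2\theta$, that is,

$$
\sin^2\theta\le4\eta. \tag{B1}
$$

By Lemma 8, $Z=\omega X'$ is a contraction. It also satisfies

$$
\mathbb E\|ZR_x-R'_xZ\|^2=2\|Z\|^2-2\langle Z,T'Z\rangle=2\omega^2y. \tag{B2}
$$

*Step 2: The operator product.* Write the tensor $\operatorname{tr}(PQS)$ as $g_++\mathrm ig_-$. Here $g_+$ is real and symmetric, and $g_-$ is real and antisymmetric. By Schur–Weyl duality, the invariant trilinear forms on traceless matrices are spanned by $\operatorname{tr}(ABC)$ and $\operatorname{tr}(ACB)$. For a 3-design, $\mathbb E\,R_x^{\otimes3}$ is therefore the orthogonal projector onto the span of $g_\pm$.

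Let $t_\pm=g_\pm/|g_\pm|$. For $d=2$ we have $g_+=0$ and omit it. Let $t$ be either vector. Invariance and irreducibility make each single-factor marginal of $t$ maximally mixed. Hence a matrix $B$ acting on one factor maps $t$ to a vector of length $\|B\|$.

Put $t'=(Z^{\mathsf T})^{\otimes3}t$. Since $t$ is invariant, we also have $t'=((R_x'Z)^{\mathsf T})^{\otimes3}t$. Replacing one tensor factor at a time gives

$$
\big|(R_x^{\mathsf T})^{\otimes3}t'-t'\big|\le3\|ZR_x-R_x'Z\| .
$$

The vector $t'$ has the permutation symmetry of $t$, so the mean square of the left-hand side is $2|t'|^2-2(t\cdot t')^2$.

For $0\le B\le1$, the operator $1-B^{\otimes3}$ is at most the sum of $1-B$ acting on each factor. With $B=ZZ^{\mathsf T}$, this gives $|t'|^2\ge1-3(1-\omega^2)$. Let $\tau=t\cdot X'^{\otimes3}t$. Using Eq. (B2), we obtain

$$
\omega^6\tau^2\ge1-3(1-\omega^2)-9\omega^2y=1-15y+21y^2-9y^3\ge(1-10y)(1-6y+15y^2).
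$$

The last step holds for $y\le1/54$, and the last factor is at least $\omega^6$. Thus $\tau^2\ge1-30\eta$, and so $|\tau_\pm|\ge1-16\eta$.

Negating both $X$ and $X'$ reverses the signs of $\tau_+$ and $\tau_-$. Conjugating the targets reverses only that of $\tau_-$, since $\Theta^{\otimes3}t_\pm=\pm t_\pm$. We may therefore assume $\tau_\pm\ge1-16\eta$.

*Step 3: Closeness to rank one.* For a real unit matrix $Y$, let

$$
A_Y=d^{-2}\Big(\mathbb 1+\sum_{P,Q}Y_{PQ}\,P\otimes\bar Q\Big).
$$

Then $\|A_Y\|_2=1$, and

$$
\mathrm{Tr}A_{X'}^3=d^{-4}\big(1+3D+|g_+|^2\tau_++|g_-|^2\tau_-\big)\ge1-16\eta,
$$

because $|g_+|^2+|g_-|^2=D(D-1)$.

Let $\cos\alpha$ be the largest eigenvalue of $A_{X'}$. Then $\cos\alpha\ge\mathrm{Tr}A_{X'}^3\ge0.92$. In this range $(1+\cos\alpha)\sin\alpha\le\cos^2\alpha$, which implies

$$
\mathrm{Tr}A_{X'}^3\le\cos^3\alpha+\sin^3\alpha\le\cos^2\alpha .
$$

So $A_{X'}$ makes a Hilbert–Schmidt angle $\alpha$ with a rank-one projector, where $\sin\alpha\le4\sqrt\eta$.

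*Step 4: The eigenoperator.* From $\Lambda^\dagger(P)=l_P+\sum_QL_{PQ}Q$, we get

$$
\mathcal T^\dagger(A_X-d^{-2})=p\,(A_X-d^{-2})+\mathbb 1\otimes B,\qquad B=d^{-2}\sum_Q\big(\mathbb E\,l_x^{\mathsf T}XR_x\big)_Q\,\bar Q .
$$

As $B$ is traceless, $\mathcal T^\dagger(\mathbb 1\otimes B)=0$. Put $\tilde A=A_X+p^{-1}\mathbb 1\otimes B$ and $A=\tilde A-d^{-2}$. Then $\mathcal T^\dagger(A)=pA$.

For every unit vector $v$, Eq. (A2) gives $\mathbb E|XR_xv|^2=1$. Cauchy–Schwarz and Eqs. (A1) and (A3) thus imply

$$
\|\mathbb 1\otimes B\|_2^2\le d^{-2}\,\mathbb E|l_x|^2\le1-u\le1-p^2 .
$$

The operator $\mathbb 1\otimes B$ is orthogonal to $A_X$ and $A_{X'}$. Hence $\|\tilde A\|_2\le1/p$ and $\mathrm{Tr}\,\tilde AA_{X'}\ge\cos\theta$. The angle $\beta$ between $\tilde A$ and $A_{X'}$ obeys $\cos\beta\ge p\cos\theta$, so $\sin^2\beta\le6\eta$ by Eq. (B1).

It follows that $\tilde A$ lies within the angle $\alpha+\beta$ of a rank-one projector, where $\sin(\alpha+\beta)\le6.45\sqrt\eta<0.457$. Its two largest eigenvalues therefore satisfy

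$$
0<\tilde a_1\le1/p,\qquad\tilde a_2/\tilde a_1\le\tan(\alpha+\beta)\le7.3\sqrt\eta .
$$

Finally, $1-pd^{-2}=(1-d^{-2})(1+\eta/D)$, so

$$
\frac{\eta\,a_1}{a_1-a_2}\le\frac{\eta\,(1-pd^{-2})}{1-7.3\sqrt\eta}\le\frac{r\,(1+\eta/3)}{1-7.3\sqrt\eta}\le\bar r.\qquad∎
$$

#### 2. The linear bound

**Theorem 1 (restated, first part).** *If $p\ge0.995$, then $\epsilon\le7r$.*

*Proof.* Let $\psi=|K\rangle\langle K|$ be the top eigenstate of $A$. Every state $\sigma$ satisfies

$$
\mathrm{Tr}A\sigma\le a_1-(a_1-a_2)\big(1-\langle K|\sigma|K\rangle\big). \tag{B3}
$$

For $\sigma=\mathcal T(\psi)$, the left-hand side equals $pa_1$. Lemma 6 then gives $\Phi(K)\ge1-\bar r$.

By Eq. (A4), the map $H=H_K/\sqrt{\Phi(K)}$ has $\|H\|_2\le1$ and largest eigenvalue $\omega\ge\sqrt{1-\bar r}$. Let $Y=W|Y|$ be a corresponding unit eigenvector, with $W$ unitary. Lemma 8 gives $\|Y\|_\infty\le1/\omega$, so $\langle W,Y\rangle=\operatorname{tr}|Y|\ge\omega$. Since $\bar r\le0.011$,

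$$
\sqrt{\Phi(W)}\ge\langle W,HW\rangle\ge\omega^3-(1-\omega^2)^{3/2}\ge1-1.61\,\bar r .
$$

Hence $\epsilon\le3.22\,\bar r\le7r$. ∎

#### 3. The sharp constants

**Theorem 1 (restated, second part).** *If $p\ge0.995$, then $\epsilon\le r+d\epsilon^2$ and $\epsilon\le2r+6\epsilon^{3/2}$.*

*Proof.* By the first part, $\epsilon\le0.035$. After a change of basis and, if necessary, conjugation of the targets, the optimal gauge is $W=\mathbb 1$. We use the notation of Eq. (A4) with $K=\mathbb 1$, and set

$$
F=1-\epsilon,\qquad H=H_{\mathbb 1},\qquad\Sigma=H(\mathbb 1),\qquad\Delta=\Sigma-F .
$$

Note that $\operatorname{tr}\Delta=0$.

*Step 1: Optimality conditions.* By Eq. (A4), $\langle W,HW\rangle\le F=\langle\mathbb 1,H\mathbb 1\rangle$ for every unitary $W$. Stationarity at $W=\mathbb 1$ shows that $\Sigma$ is Hermitian.

For a projector $\Pi$, the choice $W=1-2\Pi$ gives $\operatorname{tr}\Pi\Sigma\ge\langle\Pi,H\Pi\rangle$. Since $\|H\|_2^2\le F$ and the top eigenvalue of $H$ is at least $F$, we have $H\ge-\sqrt{F-F^2}\ge-\sqrt\epsilon$. Also, $\|\Sigma\|_\infty\le\mathbb E\sqrt{F_x}\le\sqrt F$. Thus

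$$
-\sqrt\epsilon\le\Sigma\le\sqrt F. \tag{B4}
$$

*Step 2: Reduction to $\|\Delta\|$.* Let $T_s$ be the symmetric part of $T$. Write $T_s(\mathbb 1)=f\mathbb 1+b$ with $\operatorname{tr}b=0$. Then $1-f=d^2\epsilon/D\le\frac43\epsilon$.

Let $\omega\ge\max\{p,f\}$ be the top eigenvalue of $T_s$, and let $\nu=\sqrt{1-\omega^2}\le\min\{0.1,\sqrt{8\epsilon/3}\}$. Then

$$
f-\nu\ge\max\{0.85,\ 1-1.89\sqrt\epsilon\}. \tag{B5}
$$

Evaluating $(T_s-\omega)(T_s-\nu)\ge0$ on $\mathbb 1$ gives Temple's inequality, $(\omega-f)(f-\nu)\le\|b\|^2$.

The matrix $T_s(\mathbb 1)$ is the traceless block of the completely positive map $\frac12\mathbb E[\Lambda_x\circ\mathcal U_x^{-1}+\Lambda_x^\dagger\circ\mathcal U_x]$, where $\mathcal U_x$ is conjugation by $U_x$. Its Choi operator $J\ge0$ has trace one and satisfies $J|\mathbb 1\rangle=|\Sigma\rangle$. The block of $J$ orthogonal to $|\mathbb 1\rangle$ is positive with trace $\epsilon$. Consequently,

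$$
\frac D{d^2}\|b\|^2\le\frac D{d^2}\|T_s(\mathbb 1)-F\|^2\le\big\|J-F|\mathbb 1\rangle\langle\mathbb 1|\big\|_2^2\le2\|\Delta\|^2+\epsilon^2 .
$$

Since $\epsilon-r=\frac D{d^2}(p-f)$, we conclude that

$$
\epsilon-r\le\frac{2\|\Delta\|^2+\epsilon^2}{f-\nu}. \tag{B6}
$$

*Step 3: Fixed dimension.* The positive matrix $\sqrt F-\Sigma$ has normalized trace $\sqrt F-F\le\epsilon/2$. The variance of its $d$ eigenvalues is $\|\Delta\|^2$, which is therefore at most $(d-1)\epsilon^2/4$. Equations (B5) and (B6) give $\epsilon-r\le(d+1)\epsilon^2/1.7\le d\epsilon^2$.

*Step 4: Arbitrary dimension.* Put

$$
\Delta_x=U_x^\dagger\Delta U_x,\qquad B_x=\sqrt{F_x}-\tfrac12\big(U_x^\dagger E_x+E_x^\dagger U_x\big).
$$

Then $0\le B_x\le2$ and $\operatorname{tr}B_x=\sqrt{F_x}-F_x$. So $\mathbb E\operatorname{tr}B_x\le\epsilon/2$ and $\mathbb E\|B_x\|^2\le\epsilon$. Because $\Delta$ is traceless,

$$
2\|\Delta\|^2=2\operatorname{tr}\Delta\Sigma=-\mathbb E\operatorname{tr}\big[(\Delta+\Delta_x)B_x\big]. \tag{B7}
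$$

Let $\gamma=1+\sqrt\epsilon$. By Eq. (B4), $-\gamma\le\Delta\le\epsilon/2$. Hence $Z=(1+\Delta/\gamma)^{1/2}$ is well defined, with $\|Z\|_\infty\le\gamma$ and $\|Z-1\|\le\|\Delta\|/\gamma$. Expanding $Z(\gamma+\Delta_x)Z\ge0$ gives

$$
-(\Delta+\Delta_x)\le\gamma+(Z-1)\Delta_xZ+\Delta_x(Z-1).
$$

By Eq. (A2), $\mathbb E\|(Z-1)\Delta_x\|^2=\|Z-1\|^2\|\Delta\|^2$. The sum of the last two terms thus has root-mean-square norm at most $2\|\Delta\|^2$. Inserting this into Eq. (B7) yields

$$
2\|\Delta\|^2\le\gamma\epsilon/2+2\sqrt\epsilon\,\|\Delta\|^2 .
$$

For $\epsilon\le0.035$, it follows that

$$
2\|\Delta\|^2+\epsilon^2\le\frac\epsilon2\Big(\frac{1+\sqrt\epsilon}{1-\sqrt\epsilon}+2\epsilon\Big)\le\frac\epsilon2\big(1+2.84\sqrt\epsilon\big).
$$

As $(2.84+1.89)/0.85<6$, Eqs. (B5) and (B6) give $\epsilon-r\le\frac\epsilon2(1+6\sqrt\epsilon)$. This is the claim. ∎

### C. Certification of individual gates

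Repeating a gate between random Clifford gates is the idea of iterative RB [18]. The geometric distribution of the repetitions lets us separate the two kinds of error exactly.

*Proof of Theorem 2.* Define $\mathcal T_C,\Phi_C$ and $\mathcal T_G,\Phi_G$ as in Appendix A, for the Clifford gates and the $G_y$, respectively. The channel of the blocks satisfies $\mathcal T=(1-q)\mathcal T_C+q\,\mathcal T\circ\mathcal T_G$. For the operator $A$ of Lemma 6, this implies

$$
pA=(1-q)\,\mathcal T_C^\dagger(A)+qp\,\mathcal T_G^\dagger(A).
$$

Take the expectation in the top eigenvector $|K\rangle$ of $A$, and apply Eq. (B3) to both terms. Dividing by $(1-q)(a_1-a_2)$ gives

$$
1-\Phi_C(K)+p\ell\,\big(1-\Phi_G(K)\big)\le\bar r. \tag{C1}
$$

Write $K=W|K|$ with $W$ unitary, and let $\kappa=\operatorname{tr}|K|=\langle W,K\rangle$. The second marginal of $\mathcal T_C(|K\rangle\langle K|)$ is maximally mixed. Monotonicity of the fidelity under the partial trace therefore gives $\kappa^2\ge\Phi_C(K)\ge1-\bar r$.

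The square root of the infidelity is a metric on states that channels do not increase [19]. Hence, in the gauge $W$,

$$
\sqrt{\epsilon_G}\le\sqrt{1-\Phi_G(K)}+2\sqrt{1-\kappa^2}.
$$

Together with Eq. (C1), this proves the first claim.

For the second claim, note that $\operatorname{tr}(|K|-1)^2=2-2\kappa\le1.01\,\bar r\le\frac94r$. Thus $|K|=k+Z$ with $Z\ge0$ and $k=1-\frac32\sqrt{dr}>0$.

Consider any one gate $U_x$, Clifford or tested, with $F_x$ and $E_x$ defined from $K$. Let $F_x'$ be its fidelity in the gauge $W$. We claim that

$$
1-F_x'\le(1-F_x)/k^2. \tag{C2}
$$

This is trivial unless $F'_x<F_x$. In that case, $C=U_x^\dagger W^\dagger E_xW/\sqrt{F_x}$ is a contraction with $|\operatorname{tr}C|^2\le F_x'$. Using $\operatorname{tr}(k+Z)^2=1$, we find

$$
\sqrt{F_x}=\operatorname{tr}\big[(k+U_x^\dagger ZU_x)\,C\,(k+Z)\big]\le k^2\sqrt{F_x'}+2k\operatorname{tr}Z+\operatorname{tr}Z^2=1-k^2\big(1-\sqrt{F_x'}\big).
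$$

So $k^2(1-\sqrt{F'_x})\le1-\sqrt{F_x}$. Multiplying by $1+\sqrt{F_x'}\le1+\sqrt{F_x}$ proves Eq. (C2). Averaging Eq. (C2) and using Eq. (C1) gives Eq. (8). ∎

### D. Eigenvalue certification and completeness

**The signal.** Define vectors $v_x$ and $e_x$ by

$$
(v_x)_P=\mathrm{Tr}[P\Lambda_x(\rho)],\qquad(e_x)_P=\operatorname{tr}[P\Lambda_x^\dagger(M_0-M_1)].
$$

They satisfy $|v_x|^2\le d-1$ and $|e_x|\le1$. Let $v_x^0$ and $e_x^0$ be their ideal counterparts.

The mean of $(-1)^o$ for a sequence $w$ is $e_{x_{m+1}}^{\mathsf T}L_{x_m}\cdots L_{x_1}v_{x_0}$ plus a term that does not depend on $x_0$. That term drops out of Eq. (6), since $\mathbb E\,v_x^0=0$. Hence

$$
s_m=\langle a,T^mb\rangle,\qquad a=D\,\mathbb E\,e_xe_x^{0\mathsf T},\qquad b=(d+1)\,\mathbb E\,v_xv_x^{0\mathsf T}. \tag{D1}
$$

By Eq. (A2), the components of $\sqrt D\,e_x^0$ are orthonormal random variables, and so are those of $\sqrt{d+1}\,v_x^0$. Bessel's inequality gives $\|a\|\le1$ and $\|b\|\le1$ for every model.

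**Decay.** Suppose $T$ has a real eigenvalue with $|p|\ge0.869$, and let $\nu=\sqrt{1-p^2}<\frac12$. Let $\Pi$ project onto the orthogonal complement of its eigenvector. Equation (A3) gives $\|T\Pi\|_\infty\le\nu$. Since $(T-p)\Pi=T-p$ and $\Pi T=\Pi T\Pi$, we have

$$
(T-p)T^k=(T\Pi-p\Pi)(\Pi T\Pi)^k .
$$

Thus $|s_{k+1}-ps_k|\le(\nu+|p|)\nu^k\le\sqrt2\,\nu^k$. Summing over $k$ gives, for all $m>j$,

$$
\big|s_mp^{\,j-m}-s_j\big|\le\frac{\sqrt2\,\nu^j}{|p|-\nu}\le2^{2-j}. \tag{D2}
$$

*Proof of Theorem 3.* By Eq. (D1), $0.99^m\le\|T^2\|_\infty^{m/2}$. So there is a unit $X$ with $\|T^2X\|\ge0.98$, and then also $\|TX\|\ge0.98$. For $Y=TX/\|TX\|$,

$$
1.96\le2\|TX\|\,\|TY\|\le\|TX\|^2+\|TY\|^2\le\|T\|_2^2\,\big(1+|\langle X,Y\rangle|\big).
$$

Hence $|\langle X,TX\rangle|\ge0.98\cdot0.96>0.94$. Lemma 9, applied to $T$ or $-T$, gives a real eigenvalue with $|p|\ge0.869$.

Equation (D2) and the hypotheses show that $p^{m-j}>0$. As $m-j$ is odd, $p$ is positive. Rearranging Eq. (D2) gives Eq. (4). ∎

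*Proof of Theorem 4.* The optimal gauge satisfies $1-\langle O,TO\rangle=d^2\epsilon/D\le0.06$. Lemma 9 gives a real eigenvalue $p\ge0.869$ with $r\le2\epsilon+3d^2\epsilon^2/D\le2\epsilon+4\epsilon^2$. By Eq. (D2), $s_m/p^m$ is a Cauchy sequence, and its limit $c$ has the stated property. ∎

### E. Fixed sequences for the $\pi/2$ pulse

*Proof of Theorem 5.* Subtracting a fixed state of the channel from $\rho$, we can write $z_k=e^{\mathsf T}L^k(1-L^2)v$ with $|e|,|v|\le1$.

Suppose all eigenvalues of $L$ are real. The characteristic polynomial of $L^2$ is then $t^3-c_1t^2+c_2t-c_3$ with all $c_i\ge0$. The Cayley–Hamilton theorem, used as in Ref. [1], gives $z_6-c_1z_4+c_2z_2-c_3z_0=0$. This contradicts the assumed signs. The spectrum is therefore $\{\lambda_0,\lambda,\bar\lambda\}$ with $\mathrm{Im}\,\lambda>0$.

Qubit channels with such a spectrum satisfy $\|L\|_\infty\le1$ and $\lambda_0\ge2|\lambda|-1$ [20]. The real Schur form of $L$ provides a gauge with $F_{\rm avg}\ge\frac12+\frac16(\lambda_0+2\,\mathrm{Im}\,\lambda)$. This is the proof of Lemma 3 in Ref. [1], which uses only the form of the spectrum. The fidelity bound follows.

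Now let $\mathrm{Im}\,\lambda\ge0.9$ and $\gamma=1-|\lambda|$, so that $1-\lambda_0^2\le4\gamma\le0.4$. Decompose

$$
z_k=\tilde z_k+c_0\lambda_0^k,\qquad c_0=(1-\lambda_0^2)\,e^{\mathsf T}\Pi_0v,
$$

where $\Pi_0$ is the spectral projector for $\lambda_0$ and $\tilde z_k$ is a combination of $\lambda^k$ and $\bar\lambda^k$.

If $\gamma=0$, then $c_0=0$. Otherwise, consider $B(t)=\frac{(t-\lambda)(t-\bar\lambda)}{(1-\bar\lambda t)(1-\lambda t)}$, which has modulus at most one on the unit disk. Von Neumann's inequality gives $\|B(L)\|_\infty\le1$. Since $B(L)=B(\lambda_0)\Pi_0$,

$$
\|\Pi_0\|_\infty\le1+\frac{(1-|\lambda|^2)(1-\lambda_0^2)}{|\lambda_0-\lambda|^2}\le1.1 .
$$

In both cases $|c_0|\le4.4\gamma$.

As in Prony's method, $\tilde h_k=\tilde z_{k+1}^2-\tilde z_k\tilde z_{k+2}$ satisfies $\tilde h_k=|\lambda|^{2k}\tilde h_0$. Moreover,

$$
h_k-\tilde h_k=c_0\lambda_0^k\big(2\lambda_0z_{k+1}-\lambda_0^2z_k-z_{k+2}\big)
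$$

has modulus at most $18\gamma$. Therefore $|\lambda|^{2m}h_0\ge h_m(1-y)$, where $y=36\gamma/h_m\le\frac12$. Finally, $1-y\ge4^{-y}\ge\mathrm e^{-50\gamma/h_m}\ge|\lambda|^{50/h_m}$, which gives Eq. (9). ∎

### F. Limits of black-box certification

**Observation 7.** *For every $n$, there are two models with ideal SPAM, identical statistics on all circuits and $p=1-2/(d+1)$, whose infidelities are $\epsilon=r$ and $\epsilon=(1+p)r$.*

*Proof.* Let $\rho$ be the projector onto $|0\rangle^{\otimes n}$, and define $\mathcal D(\sigma)=\rho\sigma\rho+(1-\rho)\sigma(1-\rho)$. The two models use the channels $\mathcal D\circ\mathcal U_x$ and $\mathcal D\circ\mathcal U_x\circ\mathcal D$. Their statistics agree because $\mathcal D\circ\mathcal D=\mathcal D$ and $\mathcal D(\rho)=\rho$.

The traceless block of $\mathcal D$ is an orthogonal projector $\Pi$ whose kernel has dimension $2(d-1)$. By Eq. (A2), the maps $T$ are $X\mapsto\Pi\operatorname{tr}X$ and $X\mapsto\Pi\operatorname{tr}(\Pi X)$. Both have the eigenvalue $p=\operatorname{tr}\Pi=1-2/(d+1)$. The maxima of $\langle O,TO\rangle$ over all orthogonal $O$ are $p$ and $p^2$, and both are attained at $O=\mathbb 1$. ∎

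No sound protocol can certify an infidelity below $(1+p)r$ for the first model, since the same claim would be false for the second. For the second model, $\epsilon-r$ is asymptotically $d\epsilon^2/8$. The factor $d$ in Eq. (3) is thus also necessary, and the conjecture of Ref. [9] cannot hold uniformly in the dimension.

**Number of instructions.** Let each instruction fully depolarize the register with probability $e\le\frac12$ and act ideally otherwise, so that $\epsilon=(1-d^{-2})e$. Suppose a protocol executes at most $k$ instructions and accepts the ideal device with probability at least $\frac12$. It then accepts this device with probability at least $\frac12(1-e)^k$. Rejecting it with probability $1-\delta$, for $\delta\le\frac14$, requires $k=\Omega(\epsilon^{-1}\log(1/\delta))$.

**Fixed circuits.** A fixed list of circuits of total length below $d$ has at most $d$ distinct prefixes. A device can store the current prefix in a basis state, update it by measure-and-prepare channels, and reproduce the ideal probabilities with a diagonal measurement. Such channels have separable Choi states, so $F\le1/d$ in every gauge.

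### G. Technical lemmata

The first lemma is the standard Fourier estimate for approximate representations [14,7], stated for designs.

**Lemma 8.** *Let $E_x$ and $V_x$ be random $k\times k$ matrices, with $V_x$ unitary and $\mathbb E\,V_xYV_x^\dagger=\operatorname{tr}Y$ for all $Y$. Then $\mathcal S(Y)=\mathbb E\,E_xYV_x^\dagger$ satisfies $\|\mathcal S\|_2^2\le\mathbb E\|E_x\|^2$. If also $\mathbb E\|E_x\|_\infty^2\le1$, then every unit eigenvector $Y$ of $\frac12(\mathcal S+\mathcal S^\dagger)$, with eigenvalue $\omega$, satisfies $\|\omega Y\|_\infty\le1$.*

*Proof.* The hypothesis says that the entries of $\sqrt k\,V_x$ are orthonormal random variables, so it also holds for $V_x^\dagger$. The matrix elements of $\mathcal S$ are $\mathbb E\,(E_x)_{ab}(\bar V_x)_{a'b'}$. Bessel's inequality for each pair $(a,b)$ gives the first claim.

For a unit vector $v$, we have $|\mathcal S(Y)v|^2\le\mathbb E\|E_x\|_\infty^2\;\mathbb E|YV_x^\dagger v|^2\le\|Y\|^2$. The same bound holds for $\mathcal S^\dagger$, and the second claim follows. ∎

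**Lemma 9.** *Let $T$ be a real linear map with $\|T\|_2\le1$. If $\langle X,TX\rangle=1-y$ for a real unit $X$ and $y\le0.06$, then $T$ has a real eigenvalue $p\ge1-2y-3y^2$.*

*Proof.* Put $f=1-y$. In an orthonormal basis starting with $X$, write

$$
T=\begin{pmatrix}f&a^{\mathsf T}\\ b&B\end{pmatrix},\qquad\nu=\|B\|_2 .
$$

Then $|a|^2+|b|^2+\nu^2\le1-f^2$, and in particular $\nu<0.35$. For $z>\nu$, the function $g(z)=z-f-a^{\mathsf T}(z-B)^{-1}b$ is continuous and tends to infinity with $z$. Its zeros are eigenvalues of $T$.

At $z=f-t$, where $t=y+3y^2$, we have

$$
2(z-\nu)\,g(z)\le-2t(f-t-\nu)+1-f^2-\nu^2\le1-f^2-2tf+3t^2=-y^2\big(2-24y-27y^2\big)\le0 .
$$

Hence $g$ has a zero in $[f-t,\infty)$. ∎
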